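\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[The Tree Characterization of CHLOTS]{A Short Proof of the Tree Characterization of Complete Homogeneous LOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akin and Hrbacek characterized the complete homogeneous linearly ordered spaces (CHLOTS) as the completed branch spaces of certain self-similar trees. We give a short, self-contained proof of their theorem in full. The argument also answers their question whether, for an additive tree on the integers with no uncountable branch, the branch space is homogeneous before it is completed.
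\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Cut the real line at the integers. Each open piece is a copy of the line, so it can be stretched back onto $\R$ and cut again. With suitable stretching maps, every infinite sequence of integers singles out one point, much as a continued fraction does. In this way $\R$ appears as the completion of the lexicographically ordered set $\Z^{\om}$.

The same procedure makes sense in any \emph{CHLOTS}, that is, in any complete linearly ordered space which is isomorphic to each of its nonempty open intervals. However, a whole interval may now survive the first $\om$ cuts, and then one has to go on into the transfinite. The result is a tree of transfinite words. The problem is to choose the stretching maps at limit stages so that this tree, like the tree of finite words, looks the same above every vertex.

Examples of CHLOTS other than $\R$ go back to Arens \cite{Ar} and Babcock \cite{B}, and a large family of them was built by Hart and van Mill \cite{HvM}. For the classical passage from a line to a tree by repeated cutting, see \cite{T}. Akin and Hrbacek \cite{AH} solved the problem above and so obtained a description of all CHLOTS \cite[Theorem 1.5 and Section 8.5]{AH}.

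In the statement, a tree is \emph{$\Omega$-bounded} if its branches are countable, and \emph{reproductive} if it is isomorphic to the part above each of its vertices. A tree of words is \emph{additive} if it contains a concatenation $pq$ exactly when it contains $p$ and $q$. The remaining terms are recalled in Sections 2 and 3.

\begin{theo}[Akin and Hrbacek]\label{main}
The following conditions on a LOTS $X$ are equivalent.
\begin{itemize}
\item[(i)] $X$ is a CHLOTS.
\item[(ii)] $X$ is isomorphic to the completed branch space of an $\Omega$-bounded additive tree on $\Z$.
\item[(iii)] $X$ is isomorphic to the completed branch space of an $\Omega$-bounded additive tree on an IHLOTS which is dense in $\R$.
\item[(iv)] $X$ is isomorphic to the completed branch space of an $\Omega$-bounded reproductive tree in which the immediate successors of the root form a HLOTS.
\end{itemize}
\end{theo}

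Our purpose is to give a short proof of this theorem. We assume only textbook facts about ordinals and linear orders, for which see \cite{R}. Here is the plan, together with the sources of the ideas.
\medskip

In Section 2 we collect the preliminaries. The one that matters is a consequence of a theorem of Lindenbaum \cite{LT}: an order $B$ with $B\cong\Z\times B$ is isomorphic to every nonempty countable well-ordered, or reverse well-ordered, sum of copies of itself.
\medskip

In Section 3 we go from trees to homogeneous spaces by observing that an open ray in a branch space is just such a sum. For subsets of $\Z^{\om}$ this argument is due to Ervin \cite[Section 3]{E}, and a related one appears in \cite[Section 8.4]{AH}. We extend it to trees of transfinite height and to arbitrary homogeneous successor sets. The resulting Theorem \ref{branch} replaces the transfinite construction of tree automorphisms and the separate treatment of height $\Omega$ in \cite[Section 5.3]{AH}, as well as the passage through double transitivity. It also shows that the branch space in (ii) is itself a HLOTS, which was left open in \cite[Section 8.5]{AH}.
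\medskip

In Section 4 we go from a CHLOTS to an additive tree. From \cite{AH} we keep the nested intervals, the factorization of words along Cantor Normal Form, the choice of representatives at limit stages and the regrouping of letters which leads to (iii). Our coherence condition is a weakening of their Composition Property, and is akin to the coherent families on strongly homogeneous trees in \cite{SZ}. We compare two words only when they agree from a common position $\om^{\gamma}$ onward. No word is compared with a shift of itself, so the Alphabet Construction of \cite[Section 8.2]{AH}, with its periodic and nonperiodic classes, is not needed. The recursion has just two cases, and additivity follows without a second transfinite induction.

\section{\textbf{LOTS and Order Sums}}

\subsection{Homogeneous LOTS}

A \emph{LOTS} is a linear order with its order topology, and $\cong$ denotes order isomorphism. A LOTS is \emph{unbounded} if it has no least and no greatest point, \emph{order dense} if there is a point between any two, and \emph{complete} if its nonempty bounded subsets have suprema and infima. An unbounded, order dense LOTS $S$ is dense in a complete, unbounded, order dense LOTS $\widehat S$. This is its \emph{completion}, and it is unique up to isomorphism.

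A LOTS with at least three points is a \emph{HLOTS} if it is isomorphic to each of its nonempty open convex subsets. A HLOTS is called a \emph{CHLOTS} or an \emph{IHLOTS} according as it is complete or not. We write $\Omega$ for the first uncountable ordinal.

\begin{lem}\label{hlots}
Let $S$ be a HLOTS.
\begin{enumerate}
\item[(a)] $S$ is unbounded and order dense.
\item[(b)] $S$ contains a strictly increasing sequence $(z_n)_{n\in\Z}$ with no upper or lower bound, but no strictly increasing sequence of length $\Omega$.
\item[(c)] $\widehat S$ is a CHLOTS.
\end{enumerate}
\end{lem}

\begin{proof}
(a): No point is isolated, since $S$ is not a singleton. If $S$ had a maximum $b$, then $(-\infty,b)\cong S$ would have one too, and $b$ would be isolated. So $S$ has no maximum and, likewise, no minimum. Hence no ray $(-\infty,b)$ has a maximum, which is order density.

(b): If $(a_\alpha)_{\alpha<\delta}$ is strictly increasing, with $\delta=\om$ or $\Omega$, then $S\cong\bigcup_\alpha(-\infty,a_\alpha)$ has cofinality $\delta$. By (a) there is such a sequence for $\delta=\om$, and so there is none for $\delta=\Omega$. By symmetry $S$ also has coinitiality $\om$.

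(c): A nonempty open convex set $J\subset\widehat S$ is the completion of $J\cap S$, and $J\cap S\cong S$.
\end{proof}

\subsection{Sums of Copies of an Order}

We write $A+B$ for $A$ followed by $B$, and $A^*$ for the reverse of $A$. Products are lexicographic, so $A\times B$ is a sum of copies of $B$ indexed by $A$.

\begin{lem}[Lindenbaum]\label{lind}
If $B\cong L+B+R$, then $B\cong L+B$ and $B\cong B+R$.
\end{lem}

\begin{proof}
Let $f:B\to B$ be an isomorphism onto the middle summand. Then $f^k(B)$ consists of $f^{k+1}(B)$ with a copy of $L$ on its left and a copy of $R$ on its right. Hence
\[
B\ \cong\ (\om\times L)+\bigcap_k f^k(B)+(\om^*\times R).
\]
Adding $L$ on the left or $R$ on the right does not change this order type.
\end{proof}

\begin{cor}\label{absorb}
If $B\cong\Z\times B$, then $\alpha\times B\cong B\cong\alpha^*\times B$ for every ordinal $\alpha$ with $0<\alpha<\Omega$.
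\end{cor}

\begin{proof}
Apply Lemma \ref{lind} with $L=\om^*\times B$ and $R=\om\times B$. We get $B\cong L+B\cong L$ and $B\cong B+R\cong R$, and so also $B\cong L+R\cong B+B$. This settles $\alpha=2$ and $\alpha=\om$. The rest follows by induction, because every countable $\alpha>1$ is a sum of two, or of $\om$, smaller positive ordinals.
\end{proof}

\section{\textbf{Trees and Their Branch Spaces}}

\subsection{Reproductive and Additive Trees}

A \emph{tree} is a partially ordered set $T$ with a least element, the \emph{root}, in which the predecessors of each vertex are well-ordered. Their order type is the \emph{level} of the vertex. As in \cite{AH}, we require that a vertex of limit level be determined by its predecessors, and that the set $S_p$ of immediate successors of each vertex $p$ carry a linear order. Isomorphisms of trees preserve these orders too.

A \emph{branch} is a maximal chain. Two distinct branches have a last common vertex $p$, and we compare them by their elements in $S_p$. This makes the set $X(T)$ of branches a LOTS, the \emph{branch space}. For $B\subset X(T)$ put
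\[
B_p=\{x\in B: p\in x\}.
\]
Each $B_p$ is convex in $B$, and incomparable vertices give disjoint sets. The tree is \emph{$\Omega$-bounded} if every branch is countable. It is \emph{reproductive} if $\{q:q\succeq p\}$ is isomorphic to $T$ for every $p$. In that case all the $S_p$ are isomorphic, and $X(T)_p\cong X(T)$.

A \emph{word} on a nonempty LOTS $S$ is a map $p$ from an ordinal $|p|$, its \emph{length}, into $S$. We write $p|\alpha$ for a restriction and $pq$ for a concatenation, and we regard the points of $S$ as words of length $1$. An \emph{additive tree on $S$} is a set $T$ of words which contains the empty word and all words of length $1$, and satisfies
\begin{equation}\label{add}
pq\in T\quad\Longleftrightarrow\quad p\in T\ \text{ and }\ q\in T.
\end{equation}
Ordered by extension it is a tree, with $S_p=\{pa:a\in S\}\cong S$. The maps $q\mapsto pq$ show that it is reproductive. By taking unions we identify its branches with the words $x\notin T$ of limit length all of whose proper initial segments lie in $T$. The order on $X(T)$ is then lexicographic.

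\subsection{Homogeneous Sets of Branches}

\begin{theo}\label{branch}
Let $S$ be $\Z$ or a HLOTS, and let $T$ be an $\Omega$-bounded tree with $S_p\cong S$ for all $p$. If $B\subset X(T)$ is nonempty and $B_p\cong B$ for all $p$, then $B$ is an IHLOTS.
\end{theo}

\begin{proof}
We first check that $B\cong\Z\times B$ and that
\begin{equation}\label{seg}
F\times B\cong B\quad\text{for every nonempty final segment $F$ of $S$.}
\end{equation}
Sorting the branches by their vertex of level $1$ gives $B\cong S\times B$. If $S=\Z$, then $F\cong\Z$ or $\om$, and Corollary \ref{absorb} applies. If $S$ is a HLOTS, then $S\cong S+1+S$. So $B\cong B+B+B$, and by Lemma \ref{lind}
\[
B\cong B+B\cong(1+S)\times B.
\]
This gives (\ref{seg}), since $F\cong S$ or $1+S$. Cutting $S$ at the points $z_n$ of Lemma \ref{hlots} shows that $S\cong\Z\times(1+S)$, and so $B\cong S\times B\cong\Z\times B$.

Now let $U$ be a nonempty final segment of $B$ with no minimum. We claim that $U\cong B$. Given $x\in U$, take $y<x$ in $U$ and a vertex $q$ which is on $x$ but not on $y$. Then $x\in B_q\subset U$. Thus $U$ is the disjoint union of the sets $B_q$, $q\in M$, where $M$ is the set of minimal vertices $q$ with $B_q\subset U$.

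Let $P$ be the set of vertices $p$ such that $B_p$ meets both $U$ and $B\setminus U$. Two convex sets with this property must intersect, so $P$ is a chain and hence is countable. Every predecessor of a vertex of $M$ lies in $P$. Consequently $M$ meets only countably many levels, and vertices of $M$ on the same level have the same predecessors.

For each level $\beta$ which meets $M$, let $U_\beta$ be the union of the $B_q$ with $q\in M$ of level $\beta$. If $\beta$ is zero or a limit, there is only one such $q$. Otherwise these $q$ form a final segment of some $S_p$, and (\ref{seg}) applies. In both cases $U_\beta\cong B$.

If $\beta<\gamma$ are two such levels, then $U_\gamma\subset B_p$, where $p$ is the vertex of $P$ on level $\beta$. The convex set $B_p$ is disjoint from $U_\beta$ and contains a point below $U$, so it lies to the left of $U_\beta$. Therefore $U\cong\alpha^*\times B$ for some $0<\alpha<\Omega$, and Corollary \ref{absorb} proves the claim.

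By symmetry, every nonempty initial segment of $B$ with no maximum is isomorphic to $B$. A nonempty convex set $J$ with no minimum or maximum is an initial segment of the final segment $U\cong B$ which it generates. Hence $J\cong B$.

Finally, $B\cong\Z\times B$ is unbounded and incomplete. It is order dense: if $x<y$ and $q$ is on $x$ but not on $y$, then $B_q$ has no maximum and so meets $(x,y)$. Thus a nonempty open convex subset of $B$ has no minimum or maximum, and so is isomorphic to $B$.
\end{proof}

\begin{cor}\label{repro}
Let $T$ be an $\Omega$-bounded reproductive tree in which the immediate successors of the root form a copy of $\Z$ or a HLOTS. Then $X(T)$ is an IHLOTS and its completion is a CHLOTS.
\end{cor}

\begin{proof}
Take $B=X(T)$ and apply Lemma \ref{hlots}(c).
\end{proof}

\section{\textbf{The Additive Trees of a CHLOTS}}

\subsection{The Stretching Maps}

The ordinals $\om^\gamma$, among them $1$, are called \emph{tail-like}. The next tail-like ordinal after $\lambda$ is $\lambda\cdot\om$. By Cantor Normal Form, every positive ordinal $\beta$ is a finite non-increasing sum of tail-like ordinals. If $\beta$ is not itself tail-like and $\lambda$ is the first term of this sum, then $\lambda<\beta<\lambda\cdot\om$ and $\beta=\lambda+\rho$ with $0<\rho<\beta$.

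Fix a CHLOTS $X$ and a sequence $(z_n)_{n\in\Z}$ as in Lemma \ref{hlots}. Put $J_n=(z_n,z_{n+1})$ and choose isomorphisms $g_n:J_n\to X$. For use in (iii) we take $g_0$ to be the identity on some interval $[a,b]\subset J_0$ with $a<b$. This is possible because $(z_0,a)\cong(-\infty,a)$ and $(b,z_1)\cong(b,\infty)$. For the empty word let $g_\emptyset$ be the identity on $J_\emptyset=X$.

We extend this notation to all words $p$ on $\Z$ of countable length. The set $J_p\subset X$ will be open and convex. If it is nonempty, then $g_p$ will be an isomorphism of $J_p$ onto $X$, and otherwise $g_p$ will be the empty map. Maps are composed as partial maps. Let
\[
T=\{p: J_p\neq\emptyset\},
\]
and for $p,p'\in T$ let $h_{p',p}=g_{p'}^{-1}\circ g_p$, an isomorphism of $J_p$ onto $J_{p'}$.

\begin{prop}\label{maps}
The sets $J_p$ and maps $g_p$ can be chosen so that:
\begin{enumerate}
\item[(A)] $J_{pn}=g_p^{-1}(J_n)$ for $n\in\Z$.
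\item[(B)] $J_p=\Int\bigcap_{\alpha<|p|}J_{p|\alpha}$ if $|p|$ is a limit ordinal.
\item[(C)] $g_{uv}=g_v\circ g_u$ if $|u|$ is tail-like and $|v|<|u|\cdot\om$.
\item[(D)] $g_{pq}=g_{p'q}\circ h_{p',p}$ for every $q$, if $p,p'\in T$ have the same tail-like length.
\end{enumerate}
\end{prop}

Note that by (A) and (B) the set $J_p$ shrinks as $p$ is extended. So $T$ is closed under initial segments, and (D) implies that $h_{p',p}$ maps $J_{pq}$ onto $J_{p'q}$.

\begin{proof}
Conditions (C) and (D) are trivial when $v$, respectively $q$, is empty. Thus all four conditions hold for words of length at most $1$. Let $1<\beta<\Omega$ and assume that they hold for words shorter than $\beta$. We treat the words $s$ of length $\beta$.
\smallskip

\textbf{Case 1:} $\beta$ is not tail-like. With $\beta=\lambda+\rho$ as above, write $s=uv$ where $|u|=\lambda$. Both factors are shorter than $s$, and we let (C) be the definition:
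\[
g_s=g_v\circ g_u,\qquad J_s=g_u^{-1}(J_v).
\]
Then $J_{uw}=g_u^{-1}(J_w)$ and $g_{uw}=g_w\circ g_u$ for every initial segment $w$ of $v$. Since $g_u^{-1}$ commutes with intersections and interiors, applying it to (A) or (B) for $v$ gives the same condition for $s$.

For (D), let $s=pq$ with $|p|$ tail-like. Then $|p|\le\lambda$, so $u=pr$ and $q=rv$ for some $r$. By induction,
\[
g_{pq}=g_v\circ g_{pr}=g_v\circ g_{p'r}\circ h_{p',p}=g_{p'q}\circ h_{p',p}.
\]

\textbf{Case 2:} $\beta$ is tail-like, and so is a limit. Define $J_s$ by (B). Only (D) remains to be arranged. Suppose that
\begin{equation}\label{equiv}
s=pq,\qquad s'=p'q,
\end{equation}
where $p,p'\in T$ have the same tail-like length $\mu<\beta$. By induction $h_{p',p}$ maps $J_{pr}$ onto $J_{p'r}$ for every proper initial segment $r$ of $q$. So by (B) it maps $J_s$ onto $J_{s'}$. If these sets are empty, then both sides of (D) are the empty map.

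Otherwise $s,s'\in T$. We then write $s\sim s'$ and let $k_{s',s}:J_s\to J_{s'}$ be the restriction of $h_{p',p}$. In (\ref{equiv}) we may increase $\mu$ to any larger tail-like ordinal below $\beta$. This replaces $p,p'$ by some $pr,p'r$, and it does not change $k_{s',s}$, because by (D) the map $h_{p'r,pr}$ is a restriction of $h_{p',p}$. Using a common $\mu$, we see that $\sim$ is an equivalence relation on the words of length $\beta$ in $T$, and that within a class
\[
k_{s'',s'}\circ k_{s',s}=k_{s'',s}.
\]
In each class choose a word $t$ and, by homogeneity of $X$, an isomorphism $g_t:J_t\to X$. Put $g_s=g_t\circ k_{t,s}$ for $s\sim t$. Then $g_s=g_{s'}\circ k_{s',s}$ whenever $s\sim s'$, and this is (D).
\end{proof}

\subsection{The Tree on $\Z$}

\begin{prop}\label{additive}
$T$ is an additive tree on $\Z$.
\end{prop}

\begin{proof}
We verify (\ref{add}), first when $|p|=\lambda$ is tail-like. If $p\notin T$, then both sides are false, so let $p\in T$. We have
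\begin{equation}\label{dom}
J_{pq}=g_p^{-1}(J_q)\qquad\text{for }|q|\le\lambda\cdot\om.
\end{equation}
Indeed, for $|q|<\lambda\cdot\om$ this follows from (C), and it passes to the limit by (B). So (\ref{add}) holds for these $q$.

Write a longer $q$ as $rv$ with $|r|=\lambda\cdot\om$. The words $pr$ and $r$ have the \emph{same} tail-like length $\lambda+\lambda\cdot\om=\lambda\cdot\om$. By (\ref{dom}), either neither of them is in $T$ or both are. In the first case neither $pq$ nor $q$ is in $T$. In the second, (D) shows that $h_{r,pr}$ maps $J_{prv}$ onto $J_{rv}$. So again $pq\in T$ iff $q\in T$.

In general $p=p_1\cdots p_k$ with each $|p_i|$ tail-like. Removing these factors one at a time, we find that $pq\in T$ iff $p_1,\dots,p_k,q\in T$. In particular $p\in T$ iff $p_1,\dots,p_k\in T$, and (\ref{add}) follows.
\end{proof}

\noindent\textbf{Remark.} For $|q|=\lambda\cdot\om$, equation (\ref{dom}) says only that $g_{pq}$ and $g_q\circ g_p$ have the same domain. Equality of the maps would, for $q=ppp\cdots$, force $g_p$ to fix $J_q$ pointwise. Periodic words cause no trouble here because we never ask for that equality.
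\medskip

\begin{prop}\label{dense}
\
\begin{enumerate}
\item[(a)] $T$ is $\Omega$-bounded.
\item[(b)] Every nonempty open interval of $X$ contains $J_p$ for some $p\in T$.
\item[(c)] There is a strictly increasing map $f:X(T)\to X$ with $f(x)\in J_p$ for every vertex $p$ of $x$. Its image is dense, and so $X\cong\widehat{X(T)}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $p\in T$ put $c_{p,n}=g_p^{-1}(z_n)$. By (A), these points cut $J_p$ into the intervals $J_{pn}=(c_{p,n},c_{p,n+1})$.

(a): Along a branch $x$ of length $\Omega$, the left endpoints of the intervals $J_{x|(\alpha+1)}$ would be strictly increasing. This contradicts Lemma \ref{hlots}(b).

(b): Suppose that the interval $V$ is a counterexample. It contains no point $c_{p,n}$. Otherwise it would contain a nonempty initial segment of $J_{pn}$, and with it $J_{pnm}$ for all sufficiently negative $m$. So if $V\subset J_p$, then $V\subset J_{pn}$ for some $n$. Since $V$ is open, (B) carries such inclusions through limit stages. Starting from $V\subset J_\emptyset$ we obtain a branch of length $\Omega$, contrary to (a).

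(c): Let $x$ be a branch. The closure of $J_{x|(\alpha+1)}$ is a compact subset of $J_{x|\alpha}$, so the convex set $\bigcap_{\alpha<|x|}J_{x|\alpha}$ is nonempty. Its interior $J_x$ is empty because $x\notin T$. Hence it consists of one point, which we call $f(x)$. Since $J_{pn}$ lies to the left of $J_{pm}$ for $n<m$, the map $f$ is strictly increasing. Every vertex lies on a branch, so the image is dense by (b).
\end{proof}

\subsection{The Tree on an IHLOTS}

We now read the words of $T$ in blocks of length $\om$. This is the Omega Thinning of \cite[Section 6.4]{AH}.

\begin{prop}\label{thin}
The lexicographically ordered set $W=T\cap\Z^{\om}$ is an IHLOTS with completion $\R$. There is an $\Omega$-bounded additive tree $T'$ on $W$ with $X\cong\widehat{X(T')}$.
\end{prop}

\begin{proof}
Let $e=000\cdots\in\Z^{\om}$. By the choice of $g_0$ we have $(a,b)\subset J_e$, and so $e\in W$. Regard $W$ as a set of branches of the tree of finite words on $\Z$. For a finite word $p$, additivity gives $W_p=\{pw:w\in W\}\cong W$. So $W$ is an IHLOTS by Theorem \ref{branch}. Every nonempty open interval of $W$ contains some $W_p$, and hence the words $pe$ with $p$ finite form a countable dense subset. By Cantor's theorem, a complete, unbounded, order dense LOTS with a countable dense subset is isomorphic to $\R$. Thus $\widehat W\cong\R$.

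For a word $s$ on $W$, let $\bar s$ be the word on $\Z$ of length $\om\cdot|s|$ obtained by concatenating the letters of $s$. The map $s\mapsto\bar s$ preserves concatenation and lexicographic order, so $T'=\{s:\bar s\in T\}$ is an additive tree on $W$. If $y$ is a branch of $T'$, then $\bar y$ has limit length and is not in $T$, while its proper initial segments are. That is, $\bar y$ is a branch of $T$. It follows that $T'$ is $\Omega$-bounded and that $y\mapsto f(\bar y)$ is a strictly increasing map of $X(T')$ into $X$.

For any $p\in T$ the word $pe\in T$ has limit length, and by additivity each of its consecutive blocks of length $\om$ lies in $W$. So $pe=\bar s$ for some $s\in T'$, and $f(\bar y)\in J_p$ for any branch $y$ through $s$. By Proposition \ref{dense}(b) the image of $X(T')$ is dense in $X$.
\end{proof}

\subsection{The Characterization}

\begin{proof}[Proof of Theorem \ref{main}]
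(i) $\Rightarrow$ (ii): Propositions \ref{additive} and \ref{dense}.

(i) $\Rightarrow$ (iii): Proposition \ref{thin}.

(iii) $\Rightarrow$ (iv): The same tree serves, as noted after (\ref{add}).

(ii) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (i): Corollary \ref{repro}.
\end{proof}

\end{document}
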